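\documentclass{article}

\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{xspace}
\usepackage{hyperref}

\newcommand{\kmeans}{{$k$-\textsc{means}}\xspace}
\newcommand{\kmed}{{$k$-\textsc{median}}\xspace}
\newcommand{\cl}{\mathcal{X}}
\newcommand{\fa}{\mathcal{C}}
\newcommand{\opt}{\mathcal{O}}
\newcommand{\loc}{\mathcal{S}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\miss}{miss}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\title{A Short Proof that Local Search Solves Stable Instances of \kmeans in Doubling Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

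\begin{document}

\maketitle

\begin{abstract}
We revisit the theorem of Friggstad, Khodamoradi, and Salavatipour [2019] that, for every fixed $\eps>0$, multi-swap local search finds the optimum of $(1+\eps)$-stable instances of \kmeans and \kmed in doubling metrics in polynomial time. Their proof imports the full analysis of the local search approximation scheme of Friggstad, Rezapour, and Salavatipour [2016]. We give a short proof from first principles. The imported analysis is replaced by an observation about trees with red and blue leaves, together with a greedy matching. The proof also bounds the number of iterations independently of the magnitudes of the distances.

The same authors showed that the theorem fails in unbounded dimension unless NP=RP, by a chain of four reductions from a PCP theorem of Paradise. Starting from the same PCP theorem, we obtain their lower bound by one direct reduction.
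\end{abstract}

\section{Introduction}\label{sec:intro}

Clustering heuristics often succeed on real data even though the problems they address are NP-hard. One explanation, put forward by Bilu and Linial \cite{BL12} and by Awasthi, Blum, and Sheffet \cite{ABS12}, is that a meaningful clustering should survive small errors in the distances, and that instances with this property may be easy. In low dimensions the explanation holds in a strong form: any constant amount of stability makes local search an exact polynomial-time algorithm \cite{FKS19}. The purpose of this paper is to give a simple and complete proof of that fact.

An instance consists of a set $\cl$ of $n$ data points, a set $\fa$ of $m$ candidate centres, a metric $\delta$ on these points, and an integer $k$. Write $\delta(j,A)=\min_{i\in A}\delta(j,i)$. A {\em solution} is a set $\loc\subseteq\fa$ of size $k$, and the goal is to minimize
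\[ \cost(\loc)=\sum_{j\in\cl}\delta(j,\loc)^q, \]
where $q=2$ for (discrete) \kmeans and $q=1$ for \kmed. We treat the two problems together. The metric has {\em doubling dimension} $d$ if every ball can be covered by $2^d$ balls of half its radius. For subsets of $\RR^d$ the doubling dimension is $O(d)$.

\begin{definition}[$\alpha$-stability]\label{def:stable}
An instance is $\alpha$-stable if one solution $\opt$ is the unique optimum under every distance function $\delta'$ with $\delta(j,i)\le\delta'(j,i)\le\alpha\cdot\delta(j,i)$ for all $j\in\cl$, $i\in\fa$. The function $\delta'$ need not be a metric.
\end{definition}

As in the proof in \cite{FKS19}, a data point and a centre count as different objects when distances are perturbed, even if they share a location. Appendix \ref{app:shared} shows that this convention can be dropped.

\subsection{Previous work}

In general metrics, polynomial-time algorithms were obtained for stability $3$ by Awasthi, Blum, and Sheffet \cite{ABS12}, for $1+\sqrt2$ by Balcan and Liang \cite{BL16}, and for $2$ by Angelidakis, Makarychev, and Makarychev \cite{AMM17}. Cohen-Addad and Schwiegelshohn \cite{CS17} proved that multi-swap local optima of $\alpha$-stable \kmed instances are global optima when $\alpha>3$.

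Without stability, local search is a PTAS in $\RR^d$ for fixed $d$. This was shown by Cohen-Addad, Klein, and Mathieu \cite{CKM16} and by Friggstad, Rezapour, and Salavatipour \cite{FRS16}, who also covered doubling metrics. Faster schemes, based on random hierarchical decompositions and dynamic programming, are due to Cohen-Addad \cite{CA18} and to Cohen-Addad, Feldmann, and Saulpic \cite{CFS21}.

The closest work is that of Friggstad, Khodamoradi, and Salavatipour \cite{FKS19}, whose theorems we reprove. Most of the difficulty of their algorithmic result lies in a structural theorem taken from \cite{FRS16}. Its proof filters both solutions, gives each discarded centre a proxy, builds nets around the surviving centres, partitions them at random, and reassigns data points by a case analysis on the relative sizes of several distances. The recent extension to clustering with penalties by Khodamoradi, Mansouri, and Zilles \cite{KMZ25} imports the same theorem.

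\subsection{Our Results}

Our main contribution is a new proof of the following theorem. The proof uses no outside result.

\begin{theorem}[Theorem 1 of \cite{FKS19}]\label{thm:alg}
Fix $d\ge1$ and $\eps>0$. There is a polynomial-time algorithm that finds the optimum of every $(1+\eps)$-stable instance of \kmeans or \kmed of doubling dimension $d$.
\end{theorem}

The algorithm is that of \cite{FKS19}: repeatedly make the best swap of at most $\rho=\rho(\eps,d)$ centres. We recover their bound on the number of iterations, which depends on the bit length of the distances. We also show that $O(nmk\log(2n/\eps))$ iterations suffice for arbitrary real distances, for $\eps\le1$. We have not optimized the constant $\rho$. Ours is $(2^d/\eps)^{O(d/\eps)}$, which grows faster with $d$ than the value $d^{O(d)}\eps^{-O(d/\eps)}$ of \cite{FRS16}.

We also shorten the proof of the accompanying lower bound.

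\begin{theorem}[Theorem 4 of \cite{FKS19}]\label{thm:hardness}
For some absolute constants $\eps_0,\gamma>0$, a polynomial-time $(1+\gamma)$-approximation for $(1+\eps_0)$-stable instances of \kmeans in $\RR^d$, with $d$ part of the input, would imply $NP=RP$.
\end{theorem}

Here we rely, as \cite{FKS19} does, on a PCP theorem of Paradise \cite{Par21}. What we simplify is the passage from that theorem to \kmeans.

\medskip
{\bf Techniques:}
Colour the centres of the current solution red and those of the optimum blue, ignoring common centres. We must divide them into small test swaps. If a red and a blue centre belong to the same swap, then one of the two is open whichever swap is performed. It turns out to be enough that, for each red $s$ and blue $o$, some such pair lies close to the set $\{s,o\}$. In a tree this is easy to arrange: at each node that contains both colours, group together one point from each single-coloured child (Lemma \ref{lem:group}). A random tree represents most pairs $(s,o)$ well, and a greedy matching limits the damage for the rest. This replaces the filtering, the proxies, the nets around centres, and the distance cases of \cite{FRS16}. Stability then bounds the error of the analysis by half of the gap to the optimum, so every iteration shrinks the gap. The intermediate notion of a nearly-good solution from \cite{FKS19} is not needed.

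Several ingredients are known, and we reprove them. The random tree is Talwar's split-tree \cite{Tal04}, with widely spaced scales shifted at random as in \cite{FRT04,FRS16}. Special treatment of badly cut centres appears in \cite{CA18,CFS21}. Keeping certain close pairs together as a fallback, and merging groups into balanced swaps, both appear in \cite{FRS16}; for the merging we use the classical partial-sum argument for zero-sum sequences. Perturbing the distances in favour of the current solution comes from \cite{CS17,FKS19}, and geometric convergence under best improvements from \cite{FKS19}. The embedding by indicator vectors in the lower bound follows \cite{ACKS15,FKS19}.

\medskip
{\bf Outline of the paper:}
Section \ref{sec:algorithm} proves Theorem \ref{thm:alg} and Section \ref{sec:hardness} proves Theorem \ref{thm:hardness}. The two sections are independent.

\section{Local Search on Low-Dimensional Stable Instances}\label{sec:algorithm}

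We may assume $\eps\le1$, since decreasing $\eps$ preserves stability. Set
\[ \eta=\eps/504,\qquad \Gamma=8^{d+1},\qquad K=(e\Gamma/\eta)^{1/\eta},\qquad r=\lceil(16K+8)^d\rceil,\qquad \rho=r^2. \]
Each iteration of Algorithm \ref{alg:local} examines $m^{O(\rho)}$ solutions, so it takes polynomial time.\footnote{For Euclidean \kmed one can avoid comparing sums of square roots. Round each distance up to a rational by a factor of at most $\sqrt{1+\eps}$, and take shortest-path distances. The new instance has doubling dimension $O(d)$ and is $\sqrt{1+\eps}$-stable with the same optimum.} Randomness is used only in the analysis.

\begin{algorithm}[h]
\caption{Best-Improvement $\rho$-Swap Local Search}\label{alg:local}
\begin{algorithmic}
\State start from an arbitrary solution $\loc$
\While{some solution $\loc'$ with $|\loc-\loc'|\le\rho$ is cheaper than $\loc$}
\State replace $\loc$ by the cheapest such $\loc'$
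\EndWhile
\State \Return $\loc$
\end{algorithmic}
\end{algorithm}

\subsection{Two Lemmas on Trees}

A {\em hierarchy} on a finite set $V$ is a rooted tree whose nodes are nonempty subsets of $V$. The root is $V$, the children of an internal node partition it, and the leaves are singletons. For distinct $u,v\in V$, take the lowest node containing both, and let $W(u,v)$ be the union of its child containing $u$ and its child containing $v$.

When red and blue points are partitioned into groups, call a red point and a blue point a {\em linked pair} if they are in the same group.

\begin{lemma}\label{lem:group}
Consider a hierarchy with at most $r$ children per node, in which some of the points are coloured red or blue. The coloured points can be partitioned into groups of size at most $r$ so that $W(s,o)$ contains a linked pair for every red $s$ and blue $o$.
\end{lemma}
\begin{proof}
Call a node {\em mixed} if it contains both colours and {\em pure} if it contains exactly one. For each mixed node, form a group by taking one coloured point from each of its pure children, if it has any. No mixed node lies below a pure node, so these groups are disjoint. Each remaining coloured point forms a group by itself.

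We use induction on $|W(s,o)|$. If the two nodes forming $W(s,o)$ are both pure, then the points taken from them are a linked pair. Otherwise one of the two nodes contains a red $s'$ and a blue $o'$. Then $W(s',o')\subsetneq W(s,o)$, and induction applies.
\end{proof}

Now let $V$ be a set of points in our metric. Call a pair $u,v$ {\em good} for a hierarchy if every point of $W(u,v)$ is within distance $\eta\cdot\delta(u,v)$ of $\{u,v\}$, and {\em bad} otherwise. The next lemma is our only use of the dimension.

\begin{lemma}\label{lem:tree}
There is a random hierarchy on $V$ with at most $r$ children per node, for which each pair is bad with probability at most $\eta$.
\end{lemma}
\begin{proof}
For $t\le R$, a ball of radius $R$ is covered by at most $(4R/t)^d$ balls of radius $t/2$. So it contains at most $(4R/t)^d$ points with pairwise distances greater than $t$.

We first partition $V$ at a single scale $D>0$. Fix an ordered maximal set $\net\subseteq V$ with pairwise distances greater than $D/4$. Draw $R$ uniformly from $[D/4,D/2]$, and put each point in the cell of the first $y\in\net$ within distance $R$ of it. Cells have diameter at most $D$. If $u$ and $v$ are separated, then some $y\in\net$ is within distance $R$ of exactly one of them. At most $2\cdot8^d$ points $y\in\net$ lie within $D/2$ of $\{u,v\}$, and for each the probability of this event is at most $4\delta(u,v)/D$. Hence $u,v$ are separated with probability at most $\Gamma\delta(u,v)/D$.

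Next draw $\theta$ uniformly from $[0,1)$ and let $D_i=K^{i+\theta}$ for $i\in\mathbb Z$. Place the root at a level $i$ with $D_i$ at least the diameter of $V$. Going down, obtain each level $i$ by intersecting the nodes of level $i+1$ with the cells of a fresh partition at scale $D_i$, until only singletons remain. A node of level $i+1$ has diameter at most $KD_i$, so the points of $\net$ whose cells meet it lie in a ball of radius $(K+\frac12)D_i$. It therefore has at most $(16K+8)^d\le r$ children.

Let $L=\delta(u,v)$. If $u,v$ are first separated at level $i$, then every point of $W(u,v)$ is within $D_i$ of $\{u,v\}$. So a bad pair is separated at some scale $D_i>\eta L$, which has probability at most
\[
\E_\theta\sum_{i:\,D_i>\eta L}\min\Big\{1,\frac{\Gamma L}{D_i}\Big\}
=\frac1{\ln K}\int_{\eta L}^{\infty}\min\Big\{1,\frac{\Gamma L}{x}\Big\}\frac{dx}{x}
=\frac{\ln(\Gamma/\eta)+1}{\ln K}=\eta. \qedhere
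\]
\end{proof}

\subsection{The Test Swaps}

Fix an optimum solution $\opt$ and a solution $\loc\ne\opt$. Colour $\loc-\opt$ red and $\opt-\loc$ blue, and let $V$ be the set of coloured centres. Call a set {\em balanced} if it has equally many red and blue points, as $V$ does. Given a partition of $V$, a red $s$ and a blue $o$, let $\lambda(s,o)$ be the least $\lambda$ such that both points of some linked pair are within distance $\lambda\cdot\delta(s,o)$ of $\{s,o\}$.

\begin{theorem}\label{thm:structure}
There is a random partition $\pi$ of $V$ into balanced parts of size at most $2\rho$ such that, for every red $s$ and blue $o$, we always have $\lambda(s,o)\le2$, and $\E[\lambda(s,o)]\le7\eta$.
\end{theorem}
\begin{proof}
Match the red points to the blue points greedily, each time taking a closest unmatched red-blue pair. Then sample the hierarchy of Lemma \ref{lem:tree}. Set aside each bad matched pair as a group of its own. Group the other points by Lemma \ref{lem:group}, treating the points set aside as uncoloured.

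Fix $s,o$ and let $L=\delta(s,o)$. The first matched pair $s',o'$ to meet $\{s,o\}$ has $\delta(s',o')\le L$, so both its points are within $L$ of $\{s,o\}$. If this pair is bad, it is linked. If it is good, then $W(s',o')$ contains a linked pair, whose points are within $\eta L$ of $\{s',o'\}$. In both cases $\lambda(s,o)\le2$.

With probability at least $1-3\eta$, the pair $s,o$ and the matched pairs containing $s$ and $o$ are all good. Then neither $s$ nor $o$ was set aside, so $W(s,o)$ contains a linked pair and $\lambda(s,o)\le\eta$. Thus $\E[\lambda(s,o)]\le\eta+2\cdot3\eta=7\eta$.

It remains to merge the groups into balanced parts, which cannot increase $\lambda$. The {\em excess} of a group is its number of red points minus its number of blue points. The excesses lie in $[-r,r]$ and sum to zero. We can therefore list the groups so that the next excess is negative if the running sum is positive, and nonnegative otherwise. All running sums then lie among the $2r$ integers in $(-r,r]$. If there are more than $2r$ groups, two of the first $2r+1$ running sums agree, so some nonempty family of at most $2r$ groups has a balanced union. Make this union a part and repeat with the other groups. When at most $2r$ groups remain, their union is the last part. Each part has at most $2r\cdot r=2\rho$ points.
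\end{proof}

For each $P\in\pi$, the symmetric difference $\loc\triangle P$ is a solution that Algorithm \ref{alg:local} can reach from $\loc$ in one step. It contains a point of every linked pair: the blue one if the pair lies in $P$, and the red one otherwise.

For $j\in\cl$, let $\sigma(j)$ be a centre of $\loc$ nearest to $j$, and let $c_j=\delta(j,\loc)^q$ and $c^*_j=\delta(j,\opt)^q$. Define
\[ \gap(\loc)=\cost(\loc)-\cost(\opt),\qquad \cl_\loc=\{j\in\cl:\sigma(j)\notin\opt\},\qquad \Psi(\loc)=\sum_{j\in\cl_\loc}(c_j+c^*_j). \]

\begin{lemma}\label{lem:swaps}
$\displaystyle\E\sum_{P\in\pi}\big(\cost(\loc\triangle P)-\cost(\loc)\big)\le-\gap(\loc)+84\eta\cdot\Psi(\loc)$.
\end{lemma}
\begin{proof}
Fix $j\in\cl$, let $s=\sigma(j)$, and let $o$ be a centre of $\opt$ nearest to $j$. We bound $\Delta_j=\sum_{P\in\pi}(\delta(j,\loc\triangle P)^q-c_j)$. A part that does not contain $s$ contributes at most $0$.
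\begin{itemize}
\item If no part meets $\{s,o\}$, then $s,o\in\loc\cap\opt$, and $\Delta_j\le0=c^*_j-c_j$.
\item If exactly one part $P$ meets $\{s,o\}$, then $o\in\loc\triangle P$, and again $\Delta_j\le c^*_j-c_j$.
\item Otherwise $s$ is red, $o$ is blue, and they are in different parts. In particular $j\in\cl_\loc$. After swapping the part containing $o$, both $s$ and $o$ are open, so $j$ pays at most $\min\{c_j,c^*_j\}$.

Let $h=\max\{\delta(j,s),\delta(j,o)\}$ and $\lambda=\lambda(s,o)$. After swapping the part containing $s$, a linked pair supplies an open centre within $\lambda\cdot\delta(s,o)\le2\lambda h$ of $\{s,o\}$. As $\lambda\le2$ and $q\le2$, the point $j$ pays at most $(1+2\lambda)^qh^q\le(1+12\lambda)\max\{c_j,c^*_j\}$.

The minimum and the maximum add up to $c_j+c^*_j$, so $\Delta_j\le c^*_j-c_j+12\lambda(c_j+c^*_j)$.
\end{itemize}
Now take expectations, using $\E[\lambda(s,o)]\le7\eta$, and sum over $j$.
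\end{proof}

So far we have not used stability. Since $\Psi(\loc)\le\cost(\loc)+\cost(\opt)$, Lemma \ref{lem:swaps} also reproves the result of \cite{FRS16} that local optima are $(1+\eps)$-approximate in arbitrary instances.

\subsection{Convergence to the Optimum in Stable Instances}

\begin{lemma}\label{lem:stable}
If the instance is $(1+\eps)$-stable, then $\Psi(\loc)\le\frac3\eps\gap(\loc)$.
\end{lemma}
\begin{proof}
Multiply all distances between $\cl_\loc$ and $\opt$ by $1+\eps$. Every $j$ keeps its distance to $\sigma(j)$, so the cost of $\loc$ is unchanged. The cost of $\opt$ rises by at least $\eps\sum_{j\in\cl_\loc}c^*_j$, and by stability this rise is at most $\gap(\loc)$. Also $c_j\ge c^*_j$ for $j\notin\cl_\loc$. Hence
\[ \Psi(\loc)=\sum_{j\in\cl_\loc}(c_j-c^*_j)+2\sum_{j\in\cl_\loc}c^*_j\le\gap(\loc)+\frac2\eps\gap(\loc)\le\frac3\eps\gap(\loc). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
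Suppose the current solution is $\loc\ne\opt$, so that $\gap(\loc)>0$. By Lemma \ref{lem:stable} and the choice of $\eta$, the right side of Lemma \ref{lem:swaps} is at most $-\gap(\loc)/2$. Since $\pi$ has at most $k$ parts, some swap saves at least $\gap(\loc)/(2k)$. So the algorithm does not stop at $\loc$, and its next solution $\loc'$ satisfies
\begin{equation}\label{eqn:contract}
\gap(\loc')\le\Big(1-\frac1{2k}\Big)\gap(\loc).
\end{equation}
If the values $\delta(j,i)^q$ are integers bounded by $\Delta$, the algorithm therefore reaches $\opt$ within $1+2k\ln(n\Delta)$ iterations. Rational values can be scaled to integers.

For arbitrary distances, choose $j$ maximizing $\mu=c_j-c^*_j$ and label the iteration by the pair $(j,\sigma(j))$. The label determines $\mu$. The negative terms of $\gap(\loc)=\sum_{j'}(c_{j'}-c^*_{j'})$ all come from $\cl_\loc$, so
\[ \frac{\gap(\loc)}n\le\mu\le\gap(\loc)+\Psi(\loc)\le\frac4\eps\gap(\loc). \]
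Thus the gaps at two iterations with the same label differ by a factor of at most $4n/\eps$. By \eqref{eqn:contract}, these iterations are at most $2k\ln(4n/\eps)$ steps apart. There are $nm$ labels, so $\opt$ is reached within $nm(1+2k\ln(4n/\eps))$ iterations.
\end{proof}

\section{A Direct Reduction From Stable \textsc{SAT} to Stable \kmeans}\label{sec:hardness}

We identify a truth assignment with its set of true literals, so $|x-x^*|$ counts the variables on which assignments $x$ and $x^*$ differ. Our starting point is the reduction of Valiant and Vazirani \cite{VV86}, followed by the smooth and strong PCP of Paradise \cite[Theorem 1.6 and the proof of Corollary 1.8]{Par21}. This combination is also the starting point of \cite{FKS19}, where it is Theorem 3.

\begin{theorem}[\cite{VV86,Par21}]\label{thm:pcp}
There are integers $B,Q\ge2$ and constants $\beta,\zeta\in(0,1)$ as follows. Every language in NP has a randomized polynomial-time reduction to CNF formulas $\Phi$ with at most $Q$ literals per clause and at most $B$ occurrences per variable. Writing $N$ and $M$ for the numbers of variables and clauses of $\Phi$:
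\begin{description}
\item[Yes case:] With inverse-polynomial probability, $\Phi$ has a satisfying assignment $x^*$ such that every assignment $x$ violates at least $\beta M|x-x^*|/N$ clauses.
\item[No case:] Always, every assignment violates at least $\zeta M$ clauses.
\end{description}
\end{theorem}

A formula with the property in the Yes case has no unused variables. So we may delete unused variables and assume $N\le QM$.

\subsection{The Reduction}

For each variable $v$, add $B+1$ copies of the clause $v\vee\overline v$ to $\Phi$. There are now $n=M+(B+1)N\le(B+2)QM$ clauses, and each literal lies in at most $2B+1$ of them.

Create a coordinate for each literal $\ell$, and let the unit vector $\boldsymbol e_\ell$ be a candidate centre. Each clause gives a data point: the $0/1$ vector with ones at its literals and at enough private coordinates to have $Q+1$ ones in all. Its squared distance to $\boldsymbol e_\ell$ is $Q$ if the clause contains $\ell$, and $Q+2$ otherwise. Set $k=N$. A solution is then a set $T$ of $N$ literals, and
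\[ \cost(T)=Qn+2\miss(T), \]
where $\miss(T)$ is the number of clauses containing no literal of $T$.

\begin{claim}\label{claim:decode}
For every solution $T$ there is an assignment $x$ with $\miss(T)\ge|T-x|+\miss(x)$.
\end{claim}
\begin{proof}
Suppose $z$ variables have both literals in $T$. As $|T|=N$, exactly $z$ variables have neither. Let $x$ be arbitrary on these $2z$ variables and agree with $T$ on the rest, so $|T-x|=z$. The set $T$ misses $(B+1)z$ added clauses. The assignment $x$ misses only original clauses, and at most $Bz$ of those contain a literal of $T-x$. Hence $\miss(T)\ge(B+1)z+\miss(x)-Bz$.
\end{proof}

\subsection{Completeness and Soundness}

\begin{proof}[Proof of Theorem \ref{thm:hardness}]
Let $\tau=\frac{\beta}{(2B+2)Q}$, define $\eps_0>0$ by $(1+\eps_0)^2Q=Q+\tau$, and let $\gamma=\frac{\zeta}{(B+2)Q^2}$.

\medskip\noindent
\textbf{Completeness:} Suppose $\Phi$ has the property in the Yes case. Then $\cost(x^*)=Qn$, and for every solution $T$, Claim \ref{claim:decode} gives
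\[ \miss(T)\ge|T-x|+\frac\beta Q|x-x^*|\ge\frac\beta Q|T-x^*|=(2B+2)\tau|T-x^*|. \]
Stretch the distances by arbitrary factors in $[1,1+\eps_0]$. A clause now has squared distance in $[Q,Q+\tau]$ to its own literals, and at least $Q+2$ to the others. So a clause missed by $T$ pays at least $2-\tau\ge1$ more under $T$ than under $x^*$. A clause can pay less under $T$ only if it contains a literal of $T-x^*$, and then it saves at most $\tau$. The perturbed cost of $T$ thus exceeds that of $x^*$ by at least
\[ \miss(T)-(2B+1)\tau|T-x^*|\ge\tau|T-x^*|, \]
which is positive for $T\ne x^*$. Hence the instance is $(1+\eps_0)$-stable.

\medskip\noindent
\textbf{Soundness:} In the No case, Claim \ref{claim:decode} gives $\cost(T)\ge Qn+2\zeta M\ge(1+2\gamma)Qn$ for every solution $T$.

\medskip
Run the assumed approximation algorithm on the instance for its polynomial time bound, and accept if it returns a solution of cost at most $(1+\gamma)Qn$. This never accepts in the No case, and accepts with inverse-polynomial probability in the Yes case. Independent repetition gives $NP=RP$.
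\end{proof}

\section{Conclusion}

The geometric content of Theorem \ref{thm:alg} is Theorem \ref{thm:structure}, a statement about two sets of centres that mentions neither the data points nor the objective. It may be useful for other swap-based algorithms in doubling metrics. Our swap size is exponential in $1/\eps$ because the scales in Lemma \ref{lem:tree} are so far apart. Is there an equally short argument that gives a swap size polynomial in $1/\eps$ for fixed doubling dimension?

\begin{thebibliography}{99}

\bibitem{AMM17} H. Angelidakis, K. Makarychev, and Y. Makarychev. Algorithms for stable and perturbation-resilient problems. In {\em STOC}, 2017.

\bibitem{ABS12} P. Awasthi, A. Blum, and O. Sheffet. Center-based clustering under perturbation stability. {\em Information Processing Letters}, 112(1--2), 2012.

\bibitem{ACKS15} P. Awasthi, M. Charikar, R. Krishnaswamy, and A. K. Sinop. The hardness of approximation of Euclidean $k$-means. In {\em SoCG}, 2015. arXiv:1502.03316.

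\bibitem{BL16} M.-F. Balcan and Y. Liang. Clustering under perturbation resilience. {\em SIAM Journal on Computing}, 45(1), 2016.

\bibitem{BL12} Y. Bilu and N. Linial. Are stable instances easy? {\em Combinatorics, Probability and Computing}, 21(5), 2012.

\bibitem{CA18} V. Cohen-Addad. A fast approximation scheme for low-dimensional $k$-means. In {\em SODA}, 2018. arXiv:1708.07381.

\bibitem{CFS21} V. Cohen-Addad, A. E. Feldmann, and D. Saulpic. Near-linear time approximation schemes for clustering in doubling metrics. {\em Journal of the ACM}, 68(6), 2021. arXiv:1812.08664.

\bibitem{CKM16} V. Cohen-Addad, P. N. Klein, and C. Mathieu. Local search yields approximation schemes for $k$-means and $k$-median in Euclidean and minor-free metrics. In {\em FOCS}, 2016. arXiv:1603.09535.

\bibitem{CS17} V. Cohen-Addad and C. Schwiegelshohn. On the local structure of stable clustering instances. In {\em FOCS}, 2017. arXiv:1701.08423.

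\bibitem{FRT04} J. Fakcharoenphol, S. Rao, and K. Talwar. A tight bound on approximating arbitrary metrics by tree metrics. {\em Journal of Computer and System Sciences}, 69(3), 2004.

\bibitem{FKS19} Z. Friggstad, K. Khodamoradi, and M. R. Salavatipour. Exact algorithms and lower bounds for stable instances of Euclidean $k$-means. In {\em SODA}, 2019. Theorem numbers refer to the revised full version, arXiv:1807.05443.

\bibitem{FRS16} Z. Friggstad, M. Rezapour, and M. R. Salavatipour. Local search yields a PTAS for $k$-means in doubling metrics. In {\em FOCS}, 2016. arXiv:1603.08976.

\bibitem{KMZ25} K. Khodamoradi, F. Mansouri, and S. Zilles. The computational complexity of almost stable clustering with penalties. arXiv:2510.03143, 2025.

\bibitem{Par21} O. Paradise. Smooth and strong PCPs. {\em Computational Complexity}, 30, 2021. Also in {\em ITCS} 2020 and ECCC TR19-023.

\bibitem{Tal04} K. Talwar. Bypassing the embedding: algorithms for low dimensional metrics. In {\em STOC}, 2004.

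\bibitem{VV86} L. G. Valiant and V. V. Vazirani. NP is as easy as detecting unique solutions. {\em Theoretical Computer Science}, 47, 1986.

\end{thebibliography}

\appendix

\section{Data Points That Are Also Centres}\label{app:shared}

Suppose $\cl$ and $\fa$ are overlapping subsets of the metric space, and perturbations must be symmetric functions on $\cl\cup\fa$. This allows fewer perturbations than Definition \ref{def:stable}, and the one in Lemma \ref{lem:stable}, like the one in \cite{FKS19}, may not be among them. Theorem \ref{thm:alg} still holds. Use the following lemma in place of Lemma \ref{lem:stable}, divide $\eta$ by $5$, and replace $4/\eps$ by $16/\eps$ in the count of iterations.

\begin{lemma}
If the instance is $(1+\eps)$-stable under symmetric perturbations, then $\Psi(\loc)\le\frac{15}\eps\gap(\loc)$.
\end{lemma}
\begin{proof}
Let $\alpha=1+\eps$. For a solution $T$, assign each data point to a nearest centre of $T$, using $\sigma$ when $T=\loc$. Let $\delta_T$ keep the distances of the assigned pairs and stretch all other unordered pairs by $\alpha$. This leaves the cost of $T$ unchanged, so stability gives
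\begin{equation}\label{eqn:sym}
\sum_{j\in\cl}\delta_T(j,\opt)^q<\sum_{j\in\cl}\delta(j,T)^q\qquad\text{for }T\ne\opt.
\end{equation}
Let $Y=\{j\in\cl:\delta_\loc(j,\opt)=\alpha\delta(j,\opt)\}$. Taking $T=\loc$ shows $\eps\sum_{j\in Y}c^*_j\le\gap(\loc)$.

For each $j\in\cl_\loc-Y$, choose $o\in\opt$ such that $\{j,o\}$ is unstretched in $\delta_\loc$ and $\delta(j,o)<\alpha\delta(j,\opt)$. Since $\sigma(j)\notin\opt$, the centre $o$ must be a data point with $\sigma(o)=j$. Hence $j\in\loc-\opt$ and $o\in\opt-\loc$, with $c_j=c^*_o=0$ and $c^*_j\le c_o$. These pairs $\{j,o\}$ are disjoint. Let $Z$ be their union, so that $\cl_\loc\subseteq Y\cup Z$. Each pair, and each point outside $Y\cup Z$, contributes a nonnegative amount to $\gap(\loc)$. As in Lemma \ref{lem:stable}, it follows that
\begin{equation}\label{eqn:rest}
\sum_{z\in Y-Z}(c_z+c^*_z)\le\frac3\eps\gap(\loc).
\end{equation}

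We now charge each pair $\{j,o\}$ to a point of $Y-Z$. Let $T=(\opt-\{o\})\cup\{j\}$. In $\delta_T$ all distances from $j$ to $\opt-\{o\}$ are stretched, so $\delta_T(j,\opt)\ge\delta(j,o)\ge\delta(o,T)$. Also $\delta(j,T)=0$. By \eqref{eqn:sym}, some data point $z\notin\{j,o\}$ therefore has $\delta_T(z,\opt)<\delta(z,T)$. Then $z\notin T$, so $\{z,o\}$ is stretched in $\delta_T$, and
\[ \alpha\delta(z,o)<\delta(z,T)\le\delta(z,\opt-\{o\}). \]
Thus $o$ is the unique centre of $\opt$ nearest to $z$, and different pairs receive different points $z$. The pair $\{z,o\}$ is also stretched in $\delta_\loc$, because $o\notin\loc$ and $\sigma(o)\ne z$. So $z\in Y$. Since $z\notin\opt$ and $Y\cap Z\subseteq\opt$, we have $z\in Y-Z$.

The pair $\{j,o\}$ contributes at most $2c_o\le2(\delta(o,z)+\delta(z,\loc))^q\le4(c^*_z+c_z)$ to $\Psi(\loc)$. Hence $\Psi(\loc)$ is at most five times the left side of \eqref{eqn:rest}.
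\end{proof}

\end{document}
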